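# Floquet engineering of subwavelength dark-state lattices with optimal scaling of photon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time averaging the narrow barriers of a dark-state optical lattice produces lattices of spacing $\lambda/(2N)$, but spontaneous emission rises steeply with $N$. We determine, up to constant factors, the lowest scattering rate at which the dark state of a $\Lambda$-system can paint a potential, to leading order in the inverse peak Rabi frequency $1/\Omega$. For linewidth $\Gamma$, every protocol that paints a $\lambda/(2N)$ lattice of amplitude $V_N$ scatters at a rate of at least $\frac25\Gamma N^3(V_N/\hbar\Omega)^2$. A uniformly moving standing wave with a modulated two-photon detuning paints the lattice exactly and attains this scaling. At fixed depth in units of the lattice's own recoil energy, its rate grows as $N^7$. We prove that earlier standing-wave protocols need at least $N^{10}$. For a deep potential of arbitrary shape, the optimal rate is set by an explicit Besov norm of the potential. We also bound the error of the full three-level dynamics uniformly in $N$.

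## 1. Introduction

Periodic driving gives access to Hamiltonians that static fields cannot produce [1]. One target is an optical lattice with spacing below $\lambda/2$, since shrinking the spacing by a factor $N$ raises the kinetic energy scale by $N^2$. Known routes use multiphoton transitions [2], dressed spin-dependent lattices [3], $N$ Raman-coupled levels [4], or modulated spin-dependent light shifts [5].

A resonant three-level $\Lambda$-system offers another route. Its dark state feels narrow geometric barriers at the nodes of a standing wave [6,7]. Subhankar *et al.* [8] proposed pulsing these barriers at $N$ positions, and calculated a $\lambda/4$ lattice with $8E_R$ barriers and a 1 ms lifetime. Łącki, Zoller and Baranov [9] gave three protocols for painting smooth and comb-like potentials, with $\lambda/6$ examples. Tsui *et al.* [10] realized a $\lambda/4$ lattice with a 2 ms lifetime. In all of these schemes a deeper lattice requires narrower barriers, which scatter more light. These works leave open how much of the scattering is unavoidable.

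Here we answer that question for diffraction-limited fields with arbitrary time dependence. We obtain three results.

1. At fixed relative depth, the optimal scattering rate of a $\lambda/(2N)$ lattice scales as $N^7$. Three beams of constant intensity attain this scaling.
2. The standing-wave protocols of Refs. [8,9] cannot do better than $N^{10}$, whatever their pulse shapes.
3. For a deep potential of any shape, one explicit norm determines the optimal rate up to universal constants.

The ingredients of our protocol have precedents. Two-photon detuning was used to form subwavelength traps in Ref. [11], and its modulation was suggested in the conclusion of Ref. [10]. A constant-speed scan appears in Ref. [9]. Reference [5] combines a moving lattice with a uniform field modulated at the $N$th harmonic. Our contributions are the exact waveform, its loss and error analysis, and the matching lower bounds.

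## 2. Time-dependent dark-state potentials

We set $\hbar=k=E_R=1$, where $k=2\pi/\lambda$ and $E_R=\hbar^2k^2/2m$. Primes and dots denote $x$ and $t$ derivatives. An overbar is a time average, $\langle\cdot\rangle_x$ is a spatial average, and $\langle\cdot\rangle$ is both. The Hamiltonian is

$$H=p^2+h(t)+\tfrac12\big(|3\rangle\langle f|+|f\rangle\langle3|\big)-(\Delta+i\Gamma/2)|3\rangle\langle3|,\tag{1}$$

where $\langle f|=\Omega_p(x,t)\langle1|+\Omega_c(x,t)\langle2|$. The Hermitian matrix $h(t)$ acts on the ground states $|1\rangle,|2\rangle$ and describes any uniform detuning or rf coupling.

A *protocol* is a smooth, time-periodic choice of $h$, $\Omega_p$ and $\Omega_c$ with two properties:

- Both fields are combinations of the waves $e^{ijx/M}$ with $|j|\le M$, for some integer $M$. This expresses the diffraction limit.
- The total coupling $\Omega_{\rm rms}=(|\Omega_p|^2+|\Omega_c|^2)^{1/2}$ obeys $0<\Omega_{\rm rms}\le\Omega$.

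The bright and dark states are $B=f/\Omega_{\rm rms}$ and $D=(-\Omega_c|1\rangle+\Omega_p|2\rangle)/\Omega_{\rm rms}$. Projection onto $\varphi(x,t)D$ gives

$$i\dot\varphi=[(p-A)^2+U]\varphi,\qquad U=W+\langle D|h-i\partial_t|D\rangle,\tag{2}$$

with $A=i\langle D|D'\rangle$, $W=|\beta|^2$ and $\beta=\langle B|D'\rangle$. The *painted potential* is $V=\overline U$, so that $-V'$ is the time-averaged force. Earlier protocols have $V=\overline W$.

We use instead the following *scan*, with a fixed parameter $y>0$:

$$\Omega_p=\Omega\tanh y,\qquad\Omega_c=\frac{\Omega\sin\xi}{\cosh y},\qquad\xi=x-\frac{\omega_Tt}{2},\qquad h=\delta(t)|2\rangle\langle2|.\tag{3}$$

The ratio of the field amplitudes is $\epsilon=\sinh y$. Write $D=-\cos\alpha|1\rangle+\sin\alpha|2\rangle$ with $\cot\alpha=\sin\xi/\epsilon$. Then $A=0$ and $U=\alpha'^2+\delta\sin^2\alpha$, where

$$\sin^2\alpha=\frac{\epsilon^2}{\epsilon^2+\sin^2\xi}=P_y(\xi)\tanh y,\qquad P_y(\xi)=\sum_ne^{-2|n|y}e^{2in\xi}.\tag{4}$$

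The barriers $\alpha'^2$ move rigidly and average to a constant over $T=2\pi/\omega_T$. By Eq. (4), any real trigonometric polynomial $\sum_{n\ne0}v_ne^{2inx}$ is painted exactly, up to that constant, by

$$\delta(t)=\coth y\sum_{n\neq0}v_ne^{2|n|y}e^{in\omega_Tt}.\tag{5}$$

In particular, $V_N\cos2Nx$ needs the single tone $\delta_0\cos N\omega_Tt$, with $\delta_0=V_Ne^{2Ny}\coth y$. The depth is now independent of the barrier width.

## 3. Adiabaticity considerations

Motion and driving couple $\varphi D$ to the bright state with amplitude

$$r=\langle B|(p^2+h-i\partial_t)|\varphi D\rangle=r_0\varphi-2\beta\nabla\varphi,\qquad\nabla=\partial_x-iA,\tag{6}$$

which defines $r_0(x,t)$. To leading order in $1/\Omega$, the excited-state amplitude is $-2r/\Omega_{\rm rms}$ for any $\Delta$ (Appendix A.1). We compare protocols by the scattering rate

$$\gamma=4\Gamma\left\langle\frac{|r_0|^2+4p_0^2W}{\Omega_{\rm rms}^2}\right\rangle\tag{7}$$

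of atoms with uniform density and equally likely kinetic momenta $\pm p_0$. For a $\lambda/(2N)$ lattice we take $p_0=N$, the zone edge. The scaling with $N$ carries over to atoms in Bloch states (Appendices A.3 and D).

Light exerts a force only through the excited-state amplitude, so force and loss are linked. With $\Phi=2\,{\rm Re}(\beta^*r_0)$, every protocol obeys (Appendix A.2)

$$V'=\overline\Phi+2\overline W{}',\qquad\langle\Phi^2\rangle+16p_0^2\langle W^2\rangle\le\frac{\Omega^2\gamma}{\Gamma}.\tag{8}$$

All our lower bounds start from Eq. (8).

For the scan with $\overline\delta=0$, Appendix A.4 gives

$$\gamma\le\frac{\Gamma}{\Omega^2}\Big\{g_1(\omega_T^2+16p_0^2)+g_2\Big[\overline{\delta^2}+(1+2/\epsilon^2)^2\Big]\Big\},\tag{9}$$

where

$$g_1=\frac{3+4\epsilon^2}{8\epsilon^3\sqrt{1+\epsilon^2}},\qquad g_2=\frac{1+4\epsilon^2}{2\epsilon(1+\epsilon^2)^{3/2}}.$$

## 4. Solving for the three-level dynamics

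To keep the band structure fixed as the spacing shrinks, we set

$$V_N=sN^2,\qquad\omega_T=KN^2,\qquad y=\frac{3}{4N}.\tag{10}$$

The instantaneous potential is then of order $N^3$, far above $\omega_T$ at large $N$. Time averaging still works because each atom feels this potential for only a fraction $1/N$ of the period.

The precise statement is as follows. Let $K\ge1$, $\Gamma\le KN^3$, $|\Delta|\le KN^3$ and $\Omega\ge K^{5/2}N^{17/4}$. Let $\chi_0$ be any normalized state in the ground band of $\overline H=p^2+V$. The solution of Eq. (1) with $\psi(0)=\chi_0D$ then satisfies

$$\big\|\psi(t)-(e^{-i\overline Ht}\chi_0)D\big\|\le C\left(\frac1K+\frac{N^2t}{K^2}\right)\tag{11}$$

for all $t\ge0$, where $C$ depends only on $s$ (Appendix D). This bound includes the bright channels, decay and Floquet heating.

A fixed $K$ therefore gives a fixed accuracy over a fixed number of tunnelling times, for every $N$, with $\Omega\propto N^{17/4}$. For comparison, painting with barriers requires $\epsilon\lesssim1/V_N$ and $\epsilon\Omega\gg\epsilon^{-2}$ [9], and hence $\Omega\gg N^6$.

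## 5. Results

### 5.1. Lattices of spacing $\lambda/(2N)$

For a painted potential of any shape, define $V_N=2|\langle Ve^{-2iNx}\rangle_x|$. *Every protocol, at every Floquet frequency, satisfies*

$$\gamma\ge\frac25\,\frac{\Gamma}{\Omega^2}N^3V_N^2.\tag{12}$$

The derivation is in Appendix C.1. The factor $N^2V_N^2$ is the squared force. The remaining factor $N$ arises because the instantaneous force is a rational function with a bounded number of poles per wavelength. Such a function can put only a fraction $O(1/N)$ of its power into the $N$th harmonic.

For the scan, inserting Eq. (10) into Eq. (9) gives, at large $N$,

$$\gamma\le\frac{\Gamma}{\Omega^2}N^3\left(\frac{16e^3}{27}V_N^2+\frac89\omega_T^2\right)\big[1+O(N^{-2})\big].\tag{13}$$

At fixed $s$ and $K$, Eqs. (12) and (13) are both proportional to $\Gamma N^7/\Omega^2$. The scan therefore has the optimal scaling.

### 5.2. Painting with barriers alone

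*Any protocol with $V=\overline W$ satisfies*

$$\gamma\ge2\frac{\Gamma}{\Omega^2}N^2V_N^3.\tag{14}$$

*If the fields are also real and $\lambda$-periodic and $h=0$, then for $V_N\ge2$*

$$\gamma\ge\frac{16}{25\pi^2}\frac{\Gamma}{\Omega^2}\Big[(V_N/2)^{5/2}-1\Big]^2.\tag{15}$$

Both are derived in Appendix C.2. Equation (15) covers pulse scheme (1) of Ref. [8] and all three protocols of Ref. [9]. Their loss grows at least as the fifth power of the depth, and as $N^{10}$ at fixed $s$. The corresponding exponents for the scan are 2 and 7. Equation (14) also covers the single-beam pulses of Refs. [8,10], which therefore need at least $N^8$.

### 5.3. Arbitrary potentials

Let $\mathcal P_y$ multiply the Fourier component of wave number $\kappa$ by $e^{-|\kappa|y}$. For a continuous target $v(x)$ of period $\lambda/2$, define

$$\mathcal N(v)=\int_0^\infty\big\langle|(\mathcal P_yv)''|\big\rangle_x\,\frac{dy}{\sqrt y}.\tag{16}$$

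This is a form of the Besov $B^{3/2}_{1,1}$ seminorm.

Consider families of protocols that paint $sv+o(s)$ as $s\to\infty$, uniformly in $x$ and up to a constant. Take $1\le p_0=o(s)$. Let the cost $\mathcal C(v)$ be the infimum of $\liminf\Omega^2\gamma/(\Gamma s^2)$ over all such families. *For every target,*

$$\frac{\mathcal N(v)^2}{192\pi^3}\le\mathcal C(v)\le32\,\mathcal N(v)^2.\tag{17}$$

The derivation is in Appendix C.3. The upper bound is constructive and uses only the three beams of Eq. (3), with the node position and $y$ varied in time. It holds for any prescribed $\omega_T=o(s)$, so $\omega_T$ can lie far above the motional frequency scale $\sqrt s$.

For $v=\cos2Nx$ one finds $\mathcal N^2=32N^3/\pi$, in agreement with Section 5.1. The norm is also finite for a triangular wave, so in this limit even sharp corners have finite cost.

## 6. Experimental considerations and limitations

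In the scan, the two control beams differ in frequency by $\omega_T$, and a common frequency modulation supplies $\delta(t)$. No intensity is pulsed. The depth can be ramped through the modulation amplitude.

Table 1 evaluates Eq. (9) for the ideal $\Lambda$-system of Ref. [8], with $\Gamma=48.2\,\omega_R=2\pi\times182$ kHz and $\Omega=600\sqrt{1.04}\,\Gamma$. Here $\omega_R=E_R/\hbar$. Every row has the ratio $K=37.5$ used there.

**Table 1.** Leading-order scattering times of the scan, from Eq. (9).

| Spacing | $V_N/E_R$ | $\omega_T/\omega_R$ | $\epsilon$ | $\delta_0/\omega_R$ | $1/\gamma$ |
|---|---|---|---|---|---|
| $\lambda/4$ | 4 | 150 | 1 | 192 | 25 ms |
| $\lambda/4$ | 16 | 150 | 0.6 | 303 | 7.0 ms |
| $\lambda/6$ | 9 | 337.5 | 0.6 | 531 | 1.7 ms |
| $\lambda/8$ | 16 | 600 | 0.45 | 1276 | 0.25 ms |

The $\lambda/4$ lattice of Ref. [8] has $V_2\le4.03E_R$ and a reported lifetime of 1 ms. For a comparison on equal terms, Eq. (7) applied to its pulses gives $1/\gamma\le3.3$ ms (Appendix A.5). The scan thus scatters at least seven times less at comparable depth. At about four times that depth it still scatters less than half as much.

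The table omits Floquet resonances. We have not evaluated the constant in Eq. (11), so that bound does not certify the individual rows.

The table also omits levels outside the $\Lambda$-system, as does the 1 ms figure. Their light shifts add to $U$ a function of $\xi$ alone, which averages to a constant, but they increase the loss. In $^{171}$Yb, the off-resonant rates of Ref. [8] would limit the first row to about 0.8 ms. Realizing the gain requires a well-isolated $\Lambda$-system, such as the fine-structure system suggested in Refs. [8,10].

Our lower bounds concern the time-averaged force on atoms that follow a single dark state. They do not cover ponderomotive potentials, schemes with more levels [4], or far-detuned spin-dependent lattices [5].

## 7. Summary and outlook

Painting with the two-photon detuning separates the depth of a dark-state lattice from its resolution. It lowers the growth of the scattering rate from at least $N^{10}$ to $N^7$, and no dark-state protocol for a $\Lambda$-system has a smaller exponent. For deep potentials of any shape, the optimal rate is comparable to $\Gamma\mathcal N(V)^2/\Omega^2$. The sharp constants, and the corresponding norm in two and three dimensions, remain to be found.

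## Appendix A. Scattering rate and force

### A.1. Excited-state amplitude

Let $L=p^2+h-i\partial_t$. For any $\varphi$, define

$$\Psi=\varphi D+c|3\rangle+bB,\qquad c=-\frac{2r}{\Omega_{\rm rms}},\qquad b=-\frac{2(p^2-\Delta-i\Gamma/2-i\partial_t)c}{\Omega_{\rm rms}}.$$

Substitution into Eq. (1) gives the identity

$$(H-i\partial_t)\Psi=D\,[(p-A)^2+U-i\partial_t]\varphi+L(bB).\tag{A1}$$

Let $\varphi$ be a smooth solution of Eq. (2), and let $\Omega\to\infty$ at fixed $f/\Omega$. The right side of Eq. (A1) is then $O(\Omega^{-2})$. Evolution under $H$ does not increase the norm, so by Duhamel's formula the solution that starts at $\Psi(0)$ stays within $O(\Omega^{-2})$ of $\Psi$ on bounded time intervals. Its scattering rate is

$$4\Gamma\int\frac{|r|^2}{\Omega_{\rm rms}^2}\,dx+O(\Omega^{-3}).$$

Averaging the integrand over $\nabla\varphi=\pm ip_0\varphi$ with $|\varphi|=1$ gives Eq. (7).

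### A.2. Derivation of Eq. (8)

The radiative origin of geometric forces is discussed in Ref. [12]. We need the identity

$$\Phi=U'+\dot A-2W'.\tag{A2}$$

Both sides are independent of the phases of $D$ and $B$. We may therefore choose $\langle D|D'\rangle=\langle B|B'\rangle=0$ locally. Then $A=0$, $D'=\beta B$ and $r_0=\mu-\beta'$, where $\mu=\langle B|h-i\partial_t|D\rangle$.

Using $\langle D|\dot D'\rangle=-\langle\dot D|D'\rangle$, we find $U'=W'+2\,{\rm Re}(\beta^*\mu)$. Since $\Phi=2\,{\rm Re}(\beta^*\mu)-W'$, Eq. (A2) follows. Its time average in the periodic gauge of Section 2 is the first part of Eq. (8).

Bernstein's inequality, applied to every projection of $f$, gives $|f'|\le\Omega$. Hence $W\le\Omega^2/\Omega_{\rm rms}^2$, and

$$\Phi^2\le\frac{4\Omega^2|r_0|^2}{\Omega_{\rm rms}^2},\qquad W^2\le\frac{\Omega^2W}{\Omega_{\rm rms}^2}.$$

Comparison with Eq. (7) gives the second part.

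### A.3. Atoms in Bloch states

For two waves $\varphi_\pm$, let $J=\varphi_+\nabla\varphi_--\varphi_-\nabla\varphi_+$. Equation (6) gives

$$r_0J=r_+\nabla\varphi_--r_-\nabla\varphi_+,\qquad2\beta J=r_+\varphi_--r_-\varphi_+.$$

By the Cauchy–Schwarz inequality,

$$(|r_0|^2+4N^2W)|J|^2\le(|r_+|^2+|r_-|^2)\sum_\pm\big(|\nabla\varphi_\pm|^2+N^2|\varphi_\pm|^2\big).$$

Take a lattice $N^2v(Nx)$ with fixed $v$. Let $\varphi_\pm$ be its Bloch waves of unit mean density, at fixed opposite points in the interior of a band. Multiply both by a common micromotion phase that carries kinetic momentum $O(N)$.

Then $|J|$ is the modulus of their Wronskian, a nonzero constant proportional to $N$, and the last sum is $O(N^2)$. The mean scattering rate of the pair is therefore at least $\gamma$ times a constant independent of $N$.

### A.4. The scan

For the scan,

$$\beta=\alpha'=-\frac{\epsilon\cos\xi}{\epsilon^2+\sin^2\xi},\qquad r_0=\delta\sin\alpha\cos\alpha-\alpha''+\frac i2\omega_T\alpha'.$$

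Put $a=\epsilon^2$ and $I_n=\langle(a+\sin^2\xi)^{-n}\rangle_x$. Then $I_1=[a(1+a)]^{-1/2}$ and $I_{n+1}=-n^{-1}dI_n/da$, so

$$\Omega^2\langle\alpha'^2/\Omega_{\rm rms}^2\rangle_x=a(1+a)[(1+a)I_3-I_2]=g_1,$$

$$4\Omega^2\langle\sin^2\alpha\cos^2\alpha/\Omega_{\rm rms}^2\rangle_x=4a(1+a)[I_2-aI_3]=g_2.$$

The cross term between $\delta$ and $\alpha''$ averages to zero because $\overline\delta=0$. Finally,

$$\alpha''=\sin\alpha\cos\alpha\,\frac{2+a-\sin^2\xi}{a+\sin^2\xi},$$

and the fraction is at most $1+2/a$. This gives Eq. (9).

### A.5. The pulses of Ref. [8]

From $\alpha'=-\sum_{m\ \rm odd}e^{-|m|y}e^{im\xi}$, the coefficient of $e^{2in\xi}$ in $W$ is $e^{-2ny}(n+1/\sinh2y)$ for $n\ge0$. It decreases with $y$, so $\epsilon\ge0.2$ implies $V_2\le4.03$.

During a ramp, $\dot\alpha=(\dot\epsilon/\epsilon)\sin\alpha\cos\alpha$. This contributes $g_2(\dot\epsilon/\epsilon)^2$ to the instantaneous value of $\Omega^2\gamma/\Gamma$. Since $1+4\epsilon^2\ge2\sqrt3\,\epsilon\sqrt{1+\epsilon^2}$, the contribution is at least $\sqrt3\,[\partial_t\,{\rm arsinh}(1/\epsilon)]^2$.

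The four ramps between $1/\epsilon=0$ and $5$ last $0.36T$ in total. The Cauchy–Schwarz inequality gives

$$\gamma\ge\frac{\Gamma}{\Omega^2}\frac{\sqrt3\,(4\,{\rm arsinh}\,5)^2}{0.36\,T^2}\simeq308\ {\rm s}^{-1}.$$

## Appendix B. Inequalities for rational functions

Let $F=\sum_mF_me^{imx/M}$ be real. Suppose it is a ratio of trigonometric polynomials of degree at most $d$ in $x/M$, with a denominator that has no real zeros. We show that

$$|F_m|^2\le\frac{d}{2m}\langle F^2\rangle_x\qquad(m\ge1),\tag{B1}$$

$$\int_0^\infty\big\langle|(\mathcal P_yF)'|\big\rangle_x\frac{dy}{\sqrt y}\le\left(\frac{32\pi^3d}{M}\langle F^2\rangle_x\right)^{1/2}.\tag{B2}$$

Inequalities of the type (B2) are due to Pekarskii [13], and the use of Green's formula follows Dyn'kin [14]. We include a proof to fix the constant and its dependence on $M$.

### B.1. Fourier coefficients

As a function of $z=e^{ix/M}$, $F$ has at most $2d$ poles, placed symmetrically about the unit circle. Thus $F_+=\sum_{m\ge1}F_mz^m$ has $n\le d$ poles, all outside the disc, counting infinity.

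Let $\Theta$ be the Blaschke product with those poles. The ratio $F_+/\Theta$ is analytic outside the disc. On the circle we therefore have $F_+=\Theta G^*$, with $G$ analytic in the disc and

$$\|G\|^2=\sum_j|G_j|^2\le\tfrac12\langle F^2\rangle_x.$$

It follows that $F_m=\sum_{j\ge0}\Theta_{m+j}G_j^*$. The winding number of $\Theta$ is $\sum_jj|\Theta_j|^2=n$, so $\sum_{j\ge m}|\Theta_j|^2\le n/m$. The Cauchy–Schwarz inequality gives Eq. (B1).

### B.2. The Besov norm

Let $d\sigma$ be normalized area on the unit disc. For analytic $q$ and smooth $u$, Green's formula says that the mean of $u(\zeta q)^*$ on the circle equals $\int q^*\partial_\zeta u\,d\sigma$. Take $q=G\zeta^{m-1}$ and $u=\Theta(2-|\Theta|^2)$, which equals $\Theta$ on the circle. With $\nu=2\Theta'(1-|\Theta|^2)G^*$, we obtain

$$F_m=\int\nu\,(\zeta^*)^{m-1}d\sigma,\qquad zF_+'(z)=\int\frac{z\,\nu}{(1-z\zeta^*)^2}\,d\sigma.$$

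We have $|(\mathcal P_yF)'|\le(2/M)|zF_+'(z)|$ at $z=e^{(ix-y)/M}$. The average over $x$ of the modulus of the kernel is

$$\frac{|z|}{1-|z|^2|\zeta|^2}\le\frac1{y/M+1-|\zeta|^2}.$$

After integration over $y$, the left side of Eq. (B2) is at most

$$\frac{2\pi}{\sqrt M}\int\frac{|\nu|\,d\sigma}{\sqrt{1-|\zeta|^2}}\le\frac{4\pi}{\sqrt M}\left[\int|G\Theta'|^2(1-|\zeta|^2)\,d\sigma\right]^{1/2}\left[\int\rho^2d\sigma\right]^{1/2},\tag{B3}$$

where $\rho=(1-|\Theta|^2)/(1-|\zeta|^2)$.

Power series give $\int|q'|^2(1-|\zeta|^2)d\sigma\le\|q\|^2$ for analytic $q$. Since $G\Theta'=(G\Theta)'-G'\Theta$, the first square root in Eq. (B3) is at most $2\|G\|$.

For the second, $\rho$ is the diagonal of the reproducing kernel of the $n$-dimensional subspace $H^2\ominus\Theta H^2$ of the Hardy space. Hence $\rho=\sum_{j=1}^n|e_j|^2$ with orthonormal $e_j$. Let $\mathcal T$ be the operator on $H^2$ with quadratic form $\int\rho|q|^2d\sigma$. Then

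$$\int\rho^2d\sigma=\sum_j\langle e_j|\mathcal T|e_j\rangle\le\sqrt{n\,{\rm Tr}\,\mathcal T^2},$$

$${\rm Tr}\,\mathcal T^2=\iint\frac{\rho(\zeta)\rho(\eta)}{|1-\zeta\eta^*|^2}\,d\sigma\,d\sigma\le\pi\int\rho^2d\sigma.$$

The last step is Schur's test, using

$$\int\frac{d\sigma(\eta)}{|1-\zeta\eta^*|^2\sqrt{1-|\eta|^2}}=\frac{2\arcsin|\zeta|}{|\zeta|\sqrt{1-|\zeta|^2}}\le\frac{\pi}{\sqrt{1-|\zeta|^2}}.$$

Thus $\int\rho^2d\sigma\le\pi n$. Inserting both estimates into Eq. (B3) gives Eq. (B2).

## Appendix C. Bounds on the scattering rate

At each time, $\Omega_{\rm rms}^2$ is a trigonometric polynomial of degree at most $2M$. Both $A$ and $U-W$ are polynomials of that degree divided by $\Omega_{\rm rms}^2$. Also,

$$W=|\Omega_p\Omega_c'-\Omega_c\Omega_p'|^2/\Omega_{\rm rms}^4.$$

Appendix B therefore applies to $W$ with $d=4M$ and, by Eq. (A2), to $\Phi$ with $d=6M$.

### C.1. Derivation of Eq. (12)

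Take the Fourier coefficient $m=2NM$ of $V'=\overline\Phi+2\overline W{}'$. Applying Eq. (B1) at each time and averaging gives

$$NV_N\le\sqrt{\frac{3\langle\Phi^2\rangle}{2N}}+\sqrt{\frac{16N^2\langle W^2\rangle}{N}}\le\sqrt{\frac5{2N}\,\frac{\Omega^2\gamma}{\Gamma}}.$$

The last step uses the Cauchy–Schwarz inequality and Eq. (8). Squaring gives Eq. (12).

### C.2. Derivation of Eqs. (14) and (15)

We use the integral-geometry argument of Ref. [15]. As $x$ varies, the Bloch vector of $B$ moves with speed $2\sqrt W$. Its crossings of a great circle are the zeros of a trigonometric polynomial of degree at most $2M$. Almost every great circle is thus crossed at most $4M$ times per period $2\pi M$.

By Crofton's formula, the length of the curve is $\pi$ times the mean number of crossings. Hence, for every protocol,

$$\langle\sqrt W\rangle_x\le1,\qquad\langle W\rangle^3\le\langle\sqrt W\rangle^2\langle W^2\rangle\le\frac{\Omega^2\gamma}{16p_0^2\Gamma},\tag{C1}$$

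where we used Hölder's inequality and Eq. (8). If $V=\overline W$, then $V_N\le2\langle W\rangle$, and Eq. (14) follows.

For real fields and $h=0$ we have $\Phi=-W'$. At each time, Eq. (C1) gives $W_{\min}\le1$ and $\langle W\rangle_x\le\sqrt{W_{\max}}$. For $M=1$ it follows that

$$\langle W\rangle_x^{5/2}\le W_{\max}^{5/4}\le1+\frac58\int_0^{2\pi}W^{1/4}|W'|\,dx\le1+\frac{5\pi}4\langle W'^2\rangle_x^{1/2}.$$

Averaging over time with Jensen's inequality gives $(V_N/2)^{5/2}\le1+(5\pi/4)(\Omega^2\gamma/\Gamma)^{1/2}$, which is Eq. (15).

### C.3. Derivation of Eq. (17)

*Lower bound.* Take a sequence of protocols with $\Omega^2\gamma/\Gamma=O(s^2)$, and set $\widetilde V=V-2\overline W$. Since $\widetilde V'=\overline\Phi$, Eqs. (B2) and (8) give

$$\mathcal N(\widetilde V)^2\le192\pi^3\,\Omega^2\gamma/\Gamma.$$

By Eq. (C1), $\langle W\rangle=O(s^{2/3})$. Hence $\widetilde V/s\to v$ in mean absolute value, up to constants. For fixed $y$, the operator $\partial_x^2\mathcal P_y$ is convolution with an integrable function on the line. The integrand of Eq. (16) therefore converges for each $y$, and Fatou's lemma gives the lower bound.

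*Upper bound.* We expand $v$ in Poisson kernels, in the manner of Ref. [16]. Since $\int_0^\infty4y\kappa^2e^{-2|\kappa|y}dy=1$ for $\kappa\ne0$,

$$v(x)-\langle v\rangle_x=-\int_0^\infty4y\,dy\int_0^\pi\frac{dx_0}{\pi}\,(\mathcal P_yv)''(x_0)\,P_y(x-x_0).\tag{C2}$$

Restricting to $y\ge y_0$ multiplies each Fourier component by $(1+2|\kappa|y_0)e^{-2|\kappa|y_0}$. This is convolution with a normalized squared Lorentzian, so Eq. (C2) converges uniformly for continuous $v$.

Fix $0<\eta<1$. Truncate the $y$ integral, take a Riemann sum, and use Eq. (4). This gives a finite sum $\sum_jc_j\sin^2\alpha_j$ within $\eta$ of $v-\langle v\rangle_x$, where $\alpha_j$ has node position $x_j$ and parameter $y_j$. The sum can be chosen so that

$$X\equiv\sum_j|c_j|\sqrt{g_2(y_j)}\le\eta+\int_0^\infty4y\coth y\,\sqrt{g_2}\,\big\langle|(\mathcal P_yv)''|\big\rangle_x\,dy.$$

The weight obeys

$$(4y\coth y)^2g_2=\frac8y\left[\frac{y^3}{\sinh^3y\cosh y}+\frac{(2y)^3}{\sinh2y}\right]\le\frac{32}y,$$

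because $\sinh u\ge u+u^3/6+u^5/120\ge u^3/3$. Thus $X\le\eta+\sqrt{32}\,\mathcal N(v)$.

Now hold the fields at $(x_j,y_j)$ for a fraction $\theta_j=(1-\eta)|c_j|\sqrt{g_2(y_j)}/X$ of the period, with $\delta=sc_j/\theta_j$. Use the remaining fraction $\eta$ to move smoothly between settings with $\delta=0$. Smoothing the steps of $\delta$ changes the result arbitrarily little, since $r_0$ does not contain $\dot\delta$.

The painted potential is $s\sum_jc_j\sin^2\alpha_j+O(1)$, and

$$\frac{\Omega^2\gamma}{\Gamma}=\frac{s^2X^2}{1-\eta}+O(s+\omega_T^2+p_0^2).$$

The implied constants do not depend on $s$. Letting $\eta\to0$ slowly enough as $s\to\infty$ gives the upper bound.

## Appendix D. Derivation of Eq. (11)

Constants $C$ below depend only on $s$ and on the number of derivatives taken. Put $w=\sin\alpha$ and $R=KN^3$. For the parameters (10),

$$\overline{w^2}=\tanh y\le\frac1N,\qquad\frac1{\Omega_{\rm rms}}=\frac w{\Omega_p},\qquad\Omega_p\ge\frac\Omega{2N},\qquad|\delta|\le CN^3.$$

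From $\alpha'=-w^2\cos\xi/\epsilon$ and $w'=\alpha'\cos\alpha$, induction gives

$$|\partial_x^j\alpha'|\le CN^{j+1}w^2,\qquad|\partial_x^jw|\le CN^jw,\qquad|\partial_x^jU|\le CN^{j+3}w^2.$$

Each time derivative multiplies these bounds, and the bound on $\delta$, by at most $CR$.

*Dark channel.* Let $S$ and $Z$ be the periodic solutions, with zero time average, of $\dot S=U-V$ and $\dot Z=S$. Integration over a period gains the factor $\overline{w^2}$, so

$$|\partial_x^jS|\le CN^j/K,\qquad|\partial_x^jZ|\le CN^{j-2}/K^2.$$

Let $\chi=e^{-i\overline Ht}\chi_0$. Apart from an additive constant $\langle W\rangle=O(N)$, the operator $\overline H$ is $N^2$ times a fixed operator in the variable $Nx$. Since $\chi$ stays in its ground band, $\|\partial_x^j\partial_t^l\chi\|\le CN^{j+2l}$ at all times.

Set $Q=pZ'+Z'p$ and $\varphi=e^{-iS}(1+iQ)\chi$. Using $(p-S')^2=p^2-\dot Q+S'^2$, we find

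$$(p^2+U-i\partial_t)\varphi=e^{-iS}\big\{i[\overline H,Q]+S'^2+i(S'^2-\dot Q)Q\big\}\chi.$$

By the bounds above, the right side has norm at most $CN^2/K^2$.

*Bright channels.* Build $\Psi$ from this $\varphi$ as in Appendix A.1. We have $|r_0|\le CRw$. Each application of $p^2$, $h$, $\Delta$, $\Gamma$ or $\partial_t$ costs at most a factor $CR$. Therefore

$$|c|\le\frac{CR}{\Omega_p}wu,\qquad|b|\le\frac{CR^2}{\Omega_p^2}wu,\qquad|L(bB)|\le\frac{CR^3}{\Omega_p^2}wu,$$

where $u$ is a finite sum of terms $|\partial_x^j\partial_t^l\chi|/N^{j+2l}$.

Since $\|u\|\le C$ and $\|\dot u\|\le CN^2$, the maximum of $u(x,t)$ over one period has norm at most $C(1+N^2T)\le C$. Over any period, then,

$$\int\|wu\|^2dt\le\frac{CT}N,\qquad\int\|L(bB)\|\,dt\le\frac{CTR^3N^{3/2}}{\Omega^2}\le\frac{CTN^2}{K^2}.$$

The last step uses $\Omega^2\ge K^5N^{17/2}$.

Both terms in Eq. (A1) thus contribute at most $C(t+T)N^2/K^2$ to Duhamel's formula. At every time, $\|\Psi-\chi D\|\le C(1/K+R/\Omega_p)\le C/K$. Together these estimates give Eq. (11).

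They also bound the period average of $\Gamma\|c\|^2$ by $C\Gamma K^2N^7/\Omega^2$. The $N^7$ upper bound therefore holds for every state of the ground band.
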